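\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Sp{\mathbf{S}^{d-1}}
\newcommand\W{\mathcal{W}}
\newcommand\Op{\mathcal{O}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}

\title{Bulk reconstruction in anti-de Sitter space from a boundary set of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
A free scalar field at a point of $(d+1)$-dimensional anti-de Sitter space is reconstructed exactly from a subset of the real boundary of zero volume. This holds for every $d\geqslant2$, even or odd, and every conformal weight above the unitarity bound. The subset is explicit and independent of the weight. It consists of light-cone cuts, of dimension $d-1$, and a web of time-like curves of Hausdorff dimension one. It can be placed in the spacelike or in the time-like part of the boundary. No smearing function has a support of dimension less than $d-1$. The dimension and the duration of the web are also minimal, except when $d$ is odd and the weight is an integer at most $d-1$. The least boundary volume needed to reconstruct a bulk ball of radius $\epsilon$ is shown to be of order $\epsilon$, up to a power of $\log(1/\epsilon)$.
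\end{abstract}

\section{Introduction}

In the AdS-CFT correspondence a field in the interior of anti-de Sitter space is encoded in an operator on the conformal boundary. For a free scalar the encoding is linear: the value at a bulk point $X$ is the boundary field integrated against a kernel, called a smearing function. Boundary values of normalizable solutions are constrained, so the kernel is far from unique. It is therefore meaningful to ask how small the domain of integration can be.

Hamilton, Kabat, Lifschytz and Lowe (HKLL) showed that the boundary points spacelike to $X$ suffice \cite{H1,H2}. They then asked whether the support can be reduced further, and achieved a reduction by complexifying the boundary \cite{H3}. Bhowmick, Ray and Sen obtained the HKLL kernel and its domain from the inverse Gel'fand-Graev-Radon transform, along with a formula for the time-like part of the boundary \cite{BRS}. Their formulas require an odd bulk dimension, and the coefficients contain the infinite volume of a hyperboloid. Aoki and Balog extended the HKLL formulas to small weights in even and odd dimensions \cite{AB1,AB2}. For certain integer weights they needed only the points null separated from $X$. Terashima has argued that these points dominate in general \cite{Ter}, and null geodesics that miss a boundary region are known to obstruct reconstruction from it \cite{BFLRZ,LR}. Other representations have appeared recently \cite{NR,KP}. Apart from the special integer weights, all real kernels known to us fill an open part of the boundary.

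In this article we find the smallest possible dimension of the domain of integration on the real boundary. Let the bulk dimension be $d+1\geqslant3$ and the weight be $\Delta>d/2-1$. We construct a closed boundary set $\W$, independent of $\Delta$, with the following property. If $\W_I$ is its part in any closed interval $I$ of global time of length $\pi$, then
\begin{equation}\label{main}
\phi(X)=\sum_{j=0}^{d+1}\int_{\W_I}\partial_\tau^j\Op\;d\mu_j ,
\end{equation}
where $\Op$ is the boundary field and the $\mu_j$ are finite measures. The set $\W_I$ has dimension $d-1$, one less than the boundary. Away from the light cone of $X$ it has dimension one. This is Theorem~\ref{upper}. Theorem~\ref{lower} gives the matching lower bounds, which apply to every smearing function.

The strategy is as follows. The boundary is mapped into $\C^d$ so that positive-frequency modes become polynomials, up to a common phase. As in \cite{H3}, the bulk field is then an integral over a ball of complex points. We pass algebraic curves through each point of this ball, with edges approaching $\W$, and use the maximum principle to move the integral to the edges. Limits of curves defined by repeated square roots were used by Wermer to build polynomial hulls \cite{Wer}, and thin sets with large hulls are well known, see for instance \cite{Jor}. The time slices of $\W$ resemble the Cantor sets of Goncharov \cite{Gon}. The new requirements here are that the set lie in the physical boundary and that its hull contain the whole ball, up to its rim.

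The next section fixes the notation. The set $\W$ is constructed in section~\ref{sec:web}, formula \eqref{main} is derived in section~\ref{sec:rec}, and the lower bounds are proved in section~\ref{sec:low}. An appendix collects the properties of some trigonometric polynomials.

\section{Anti-de Sitter space}

We use global coordinates on the universal cover, with metric
\begin{equation}
ds^2=\frac{-d\tau^2+d\rho^2+\sin^2\!\rho\,d\Omega^2}{\cos^2\rho},
\qquad \tau\in\R,\quad 0\leqslant\rho<\frac\pi2,\quad \Omega\in\Sp\subset\R^d .
\end{equation}
Distances, volumes and dimensions on the boundary $\R\times\Sp$ refer to the metric $d\tau^2+d\Omega^2$. The area of the unit sphere is denoted $|\Sp|$. By an isometry we put $X$ at $\tau=\rho=0$. The boundary points spacelike to $X$ are those with $|\tau|<\pi/2$. The light cone of $X$ and its reflections meet the boundary in the spheres $\tau=\pi/2+k\pi$, $k\in\Z$, which we call the \emph{cuts}. Throughout,
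\begin{equation}
d\geqslant2,\qquad \nu=\Delta-d/2>-1 .
\end{equation}
In particular $\Delta>0$. The letter $C$ denotes constants which may change from line to line.

\subsection{Smearing functions}

The real normalizable modes of $\Box\phi=\Delta(\Delta-d)\phi$ with fall-off $\cos^\Delta\!\rho$ are
\begin{equation}\label{modes}
\re\Big[e^{i(\Delta+2k+\ell)\tau}\cos^\Delta\!\rho\,\sin^\ell\!\rho\;
{}_2F_1(-k,\Delta+k+\ell;\nu+1;\cos^2\!\rho)\,Y_\ell(\Omega)\Big],
\end{equation}
where $k,\ell\geqslant0$ and $Y_\ell$ is a complex homogeneous harmonic polynomial of degree $\ell$. The boundary field is $\Op=\lim_{\rho\to\pi/2}\cos^{-\Delta}\!\rho\;\phi$.

Write $z\cdot z=\sum z_a^2$ for $z\in\C^d$. Every polynomial $F(z)$ is uniquely a sum of terms $(z\cdot z)^kY_\ell(z)$. Finite sums of modes therefore correspond to polynomials, with
\begin{equation}
\Op_F(\tau,\Omega)=\re\big[e^{i\Delta\tau}F(e^{i\tau}\Omega)\big].
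\end{equation}
Only $\ell=0$ contributes at $X$. The Chu-Vandermonde identity gives $\phi(X)=\re\Lambda(F)$, where the linear functional $\Lambda$ vanishes on the terms with $\ell>0$ and
\begin{equation}\label{Lam}
\Lambda\big((z\cdot z)^k\big)=(-1)^kc_k,\qquad c_k=\frac{(d/2)_k}{(\nu+1)_k}.
\end{equation}

A \emph{smearing function} for $X$ is a real, compactly supported distribution $K$ on the boundary such that $\phi(X)=\langle K,\Op\rangle$ for all finite sums of modes. Applying this to $F$ and $iF$ gives the equivalent condition
\begin{equation}\label{smear}
\big\langle K,\,e^{i\Delta\tau}F(e^{i\tau}\Omega)\big\rangle=\Lambda(F)
\quad\text{for all polynomials }F .
\end{equation}
By continuity the reconstruction then holds for all mode sums with rapidly decreasing coefficients. We call these the smooth solutions. They are the smooth vectors of the one-particle representation, so the class is invariant under isometries. Since the identity holds mode by mode, it also holds for the quantized free field between Fock states of bounded energy.

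\subsection{An integral over a ball}

For $\Delta>d-1$ we have
\begin{equation}\label{ball}
\Lambda(F)=\frac{\Gamma(\nu+1)}{\pi^{d/2}\,\Gamma(\Delta-d+1)}
\int_{y\in\R^d,\ |y|<1}(1-|y|^2)^{\Delta-d}F(iy)\,d^dy .
\end{equation}
Indeed, the angular integral removes the terms with $\ell>0$, and the radial Beta integral reproduces \eqref{Lam}. This is a global form of the complexified formula of \cite{H3}.

To cover all weights, let $f(s)$ be the average of $F(i\sqrt s\,\Omega)$ over the sphere, a polynomial in $s$, and put $g(s)=s^{d/2-1}f(s)$. Fix a smooth function $\chi$ equal to $0$ for $s\leqslant1/4$ and to $1$ for $s\geqslant1/2$. Integrating the part containing $\chi$ by parts $d$ times, we obtain
\begin{equation}\label{parts}
\frac{\Gamma(d/2)}{\Gamma(\nu+1)}\Lambda(F)=
\int_0^{1/2}\frac{(1-s)^{\Delta-d}}{\Gamma(\Delta-d+1)}(1-\chi)g\,ds
+\int_{1/4}^1\frac{(1-s)^{\Delta}}{\Gamma(\Delta+1)}\,\partial_s^d(\chi g)\,ds .
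\end{equation}
For fixed $F$ both sides are analytic in $\re\Delta>d/2-1$. Hence \eqref{parts} holds in the whole range of weights.

\section{Domain of integration}\label{sec:web}

\subsection{Construction}

For integers $N,j\geqslant1$ define
\begin{equation}\label{pj}
\Phi_N(\tau)=\left(\frac{\sin N(\tau-\pi/2)}{N\sin(\tau-\pi/2)}\right)^2,\qquad
p_j=\prod_{l\geqslant1}\Phi_{N_{jl}},\qquad
N_{jl}=\left\lceil\frac{2^j}{j^2l^2}\right\rceil .
\end{equation}
The product is finite because $\Phi_1=1$. Thus $p_j$ is a real trigonometric polynomial of period $\pi$. Let $D_j$ be its degree. The following properties are verified in the appendix.
\begin{enumerate}
\item[(P1)] $\kappa:=\sum_j2^{-j}D_j<6$.
\item[(P2)] $0\leqslant p_j\leqslant1$ for real $\tau$, with $p_j=1$ at the cuts. Either $p_j\equiv1$, or $p_j<1$ at all other real times. On the line $\re\tau=\pi/2$, $p_j$ is real and $p_j\geqslant1$.
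\item[(P3)] $|p_j|\leqslant e^{D_j\im\tau}$ for $\im\tau\geqslant0$, and $|p_j'|\leqslant D_j(1-p_j^2)^{1/2}$ for real $\tau$.
\item[(P4)] If $\tau$ is real, $M$ is a positive integer and $2^j|\cos\tau|\geqslant2j^2M^2$, then $p_j(\tau)\leqslant4^{-M}$.
\end{enumerate}

Consider the chain of equations
\begin{equation}\label{chain}
2x_{j-1}^2-1=p_j(\tau)\,x_j,\qquad j=1,\dots,J .
\end{equation}
If $\tau$ is real and $x_j\in[-1,1]$, then both solutions $x_{j-1}$ lie in $[-1,1]$. Let $A_J(\tau)$ be the set of first terms $x_0$ of chains with $x_J\in[-1,1]$. These sets decrease with $J$, and we put $A(\tau)=\bigcap_JA_J(\tau)$. At the cuts $A(\tau)=[-1,1]$.

We parametrize the sphere by $d-1$ angles, each running over a full circle,
\begin{equation}
\Omega(\theta)=(\cos\theta_1,\ \sin\theta_1\cos\theta_2,\ \dots,\ \sin\theta_1\cdots\sin\theta_{d-1}).
\end{equation}
With $L=6(d-1)$, the domain of integration is
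\begin{equation}\label{web}
\W=\big\{(\tau,\Omega(\theta))\ :\ \cos L\theta_a\in A(\tau)\ \text{for }a=1,\dots,d-1\big\},
\end{equation}
and $\W_I=\W\cap(I\times\Sp)$. The set $\W$ is closed and contains the cuts. It is invariant under $\tau\mapsto\tau+\pi$. Since $L$ is even, it is also invariant under $\theta_1\mapsto\theta_1+\pi$, that is, under $\Omega\mapsto-\Omega$.

\subsection{Dimension}

Write $x_j=\cos\alpha_j$ with $\alpha_j\in[0,\pi]$. The two solutions of \eqref{chain} are $\alpha_{j-1}=h_j^\pm(\tau,\alpha_j)$, where
\begin{equation}
h_j^+(\tau,\alpha)=\tfrac12\arccos\big(p_j(\tau)\cos\alpha\big),\qquad h_j^-=\pi-h_j^+ .
\end{equation}
The quantity $1-p_j^2\cos^2\alpha$ is at least $\sin^2\alpha$ and at least $1-p_j^2$. With (P3) this gives the Lipschitz bounds
\begin{equation}\label{lip}
|\partial_\alpha h_j^\pm|\leqslant p_j/2\leqslant1/2,\qquad |\partial_\tau h_j^\pm|\leqslant D_j/2 ,
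\end{equation}
which extend to the cuts by continuity. For every infinite sequence of signs, the nested intervals $h_1^\pm\circ\cdots\circ h_J^\pm([0,\pi])$ thus shrink to a point $\alpha(\tau)$, and $\alpha$ has Lipschitz constant at most $\sum2^{-j}D_j=\kappa$. The set $A(\tau)$ consists of the cosines of these points. Hence $\W$ is a union of curves
\begin{equation}
\theta_a(\tau)=\frac{\pm\alpha^{(a)}(\tau)+2\pi k_a}{L},\qquad k_a\in\Z .
\end{equation}
Their speed on the sphere is at most $(d-1)\kappa/L<1$, so they are time-like.

We now count the balls of radius $\epsilon<1/4$ needed to cover $\W_I$, for $I$ of length $\pi$. Put $M=\lceil\log_2(1/\epsilon)\rceil$. For $|\cos\tau|\geqslant\epsilon$ let $J$ be the least positive integer with $2^J|\cos\tau|\geqslant2J^2M^2$. Then $2\leqslant J\leqslant CM$, and minimality gives $2^J\leqslant CM^4/|\cos\tau|$. By \eqref{lip} and (P4), the $2^J$ intervals of level $J$ have length at most $\pi4^{-M}\leqslant\epsilon$. On the other hand, $C/\epsilon$ intervals of length $\epsilon$ always cover $[0,\pi]$. The slice of $\W$ at any time $\tau$ is therefore covered by
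\begin{equation}\label{slice}
C\min\big(\epsilon^{-1},\,M^4/|\cos\tau|\big)^{d-1}
\end{equation}
balls of radius $\epsilon$.

Take these balls for $\tau$ on a grid of spacing $\epsilon$ and triple their radii. By the bound on the speed they cover $\W_I$. Their number is at most
\begin{equation}
C\epsilon^{1-d}\sum_{1\leqslant k\leqslant C/\epsilon}\min(1,M^4/k)^{d-1}\leqslant C\epsilon^{1-d}M^5 .
\end{equation}
Consequently
\begin{equation}\label{vol}
\operatorname{vol}\{\text{points within distance $\epsilon$ of }\W_I\}\leqslant C\epsilon\log^5(1/\epsilon).
\end{equation}
Since $\W_I$ contains a cut, its Hausdorff and Minkowski dimensions both equal $d-1$. For fixed $\eta>0$, \eqref{slice} shows that the part with $|\cos\tau|\geqslant\eta$ is covered by $C_\eta\,\epsilon^{-1}M^{4(d-1)}$ balls. The part of $\W$ off the cuts thus has Hausdorff dimension one.

\subsection{Maximum principle}

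Let $b$ be holomorphic in the unit disc and continuous on its closure. Let $F$ be a polynomial and $G(z)=b(z\cdot z)F(z)$. We claim that, for every closed interval $I$ of length $\pi$,
\begin{equation}\label{max}
|\re G(iy)|\leqslant\max_{(\tau,\Omega)\in\W_I}|\re G(e^{i\tau}\Omega)|,\qquad y\in\R^d,\ |y|<1 .
\end{equation}
By continuity we may assume $y=r\Omega(\theta^\circ)$ with $0<r<1$ and $\theta^\circ$ real. We regard the $p_j$ as Laurent polynomials in $\zeta=e^{i\tau}$, and fix $J$.

\paragraph{An algebraic curve through $iy$.}
The point $\zeta=ir$ corresponds to $\re\tau=\pi/2$, where $p_j\geqslant1$. At this point start from $x_0=\cos L\theta_a^\circ$ and solve \eqref{chain} forwards, $x_j=(2x_{j-1}^2-1)/p_j$. All terms stay in $[-1,1]$. Call the last one $e_a$.

For $0<|\zeta|\leqslant1$ let $\Theta(\zeta)$ be the finite set of $\theta\in(\C/2\pi\Z)^{d-1}$ such that, for each $a$, the number $\cos L\theta_a$ is the first term of a complex chain \eqref{chain} with $x_J=e_a$. Then $\theta^\circ\in\Theta(ir)$. Since $\Omega(\theta)\cdot\Omega(\theta)=1$ also for complex angles, we may define
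\begin{equation}
V(\zeta)=\max_{\theta\in\Theta(\zeta)}\big|\re G(\zeta\Omega(\theta))\big|
=\max_{\theta\in\Theta(\zeta)}\big|\re\big[b(\zeta^2)F(\zeta\Omega(\theta))\big]\big| .
\end{equation}

\paragraph{Subharmonicity.}
The allowed values of $\xi=e^{i\theta_a}$ are the roots of $\prod(\xi^{2L}-2x_0\xi^L+1)$, the product being over the $2^J$ choices of square roots in \eqref{chain}. Each square root disappears when its two signs are multiplied together. The product is therefore a monic polynomial in $\xi$, with constant term $1$, whose coefficients are Laurent polynomials in $\zeta$. Its roots are non-zero, depend continuously on $\zeta$, and are locally holomorphic outside a finite set. So $V$ is continuous on $0<|\zeta|\leqslant1$. In the open disc, outside a finite set, it is locally the maximum of finitely many harmonic functions, hence subharmonic.

\paragraph{Boundedness.}
Put $R_j=\max(1,|x_j|)$. By \eqref{chain} and (P3), $R_{j-1}^2\leqslant|\zeta|^{-D_j}R_j$. As $R_J=1$, we get $R_0\leqslant|\zeta|^{-\kappa}$, and so
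\begin{equation}
e^{L|\im\theta_a|}\leqslant2|\cos L\theta_a|+1\leqslant3|\zeta|^{-\kappa}.
\end{equation}
Each component of $\zeta\Omega(\theta)$ has modulus at most
\begin{equation}
|\zeta|\exp\sum_a|\im\theta_a|\leqslant3^{1/6}|\zeta|^{1-\kappa/6}.
\end{equation}
By (P1) this is bounded, and hence so is $V$.

\paragraph{The edge of the curve.}
Isolated points are removable for bounded subharmonic functions. Therefore
\begin{equation}
|\re G(iy)|\leqslant V(ir)\leqslant\max_{|\zeta|=1}V(\zeta).
\end{equation}
A point of the unit circle can be written $\zeta=\pm e^{i\tau}$ with $\tau\in I$. There every $\theta\in\Theta(\zeta)$ is real and satisfies $\cos L\theta_a\in A_J(\tau)$. The sign is absorbed by $\theta_1\mapsto\theta_1+\pi$. This proves \eqref{max} with $A_J$ in place of $A$ in \eqref{web}. The corresponding sets of $(\tau,\theta)$ are compact and decrease with $J$. The maxima over them converge to the maximum over their intersection, which proves \eqref{max}.

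\section{Bulk reconstruction}\label{sec:rec}

\subsection{Reconstruction formula}

Let $I=[\tau_0-\pi/2,\tau_0+\pi/2]$ and
\begin{equation}
\|\Op\|_q=\max_{0\leqslant j\leqslant q}\ \max_{\W_I}|\partial_\tau^j\Op| .
\end{equation}
In this section constants depend only on $d$, $\Delta$ and $I$. In \eqref{max} choose
\begin{equation}\label{b}
b(w)=e^{i\Delta\tau_0}\big(1+e^{-2i\tau_0}w\big)^\Delta ,
\end{equation}
with the principal branch. It is continuous on the closed disc because $\Delta>0$. For $\tau\in I$ we have $b(e^{2i\tau})=(2\cos(\tau-\tau_0))^\Delta e^{i\Delta\tau}$, so that
\begin{equation}
\re G(e^{i\tau}\Omega)=\big(2\cos(\tau-\tau_0)\big)^\Delta\,\Op_F(\tau,\Omega).
\end{equation}
The right side of \eqref{max} thus involves only the real boundary field, and no splitting into positive and negative frequencies is needed.

Write $b(-r^2)=|b(-r^2)|e^{i\gamma(r)}$ and note that $|b(-r^2)|\geqslant(1-r)^\Delta$. If $e^{2i\tau_0}=1$ the phase $\gamma$ is constant. Otherwise $1-e^{-2i\tau_0}r^2$ has no zero on $[0,1]$. In both cases $\gamma'$ is bounded. For fixed $\Omega$ put
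\begin{equation}
e^{i\gamma(r)}F(ir\Omega)=u(r)+iv(r)
\end{equation}
with $u,v$ real. Then \eqref{max} gives
\begin{equation}\label{u}
|u(r)|\leqslant2^\Delta(1-r)^{-\Delta}\|\Op_F\|_0 .
\end{equation}

The imaginary part is controlled by a time derivative. With $H=\Delta+z\cdot\partial_z$ we have $\partial_\tau\Op_F=\Op_{iHF}$, and
\begin{equation}
-\re\big[e^{i\gamma}(iHF)(ir\Omega)\big]=\Delta v+rv'-r\gamma'u .
\end{equation}
Applying \eqref{u} to both $F$ and $iHF$ yields $|\Delta v+rv'|\leqslant C(1-r)^{-\Delta}\|\Op_F\|_1$. Since
\begin{equation}
v(r)=\int_0^1t^{\Delta-1}\big(\Delta v(tr)+tr\,v'(tr)\big)\,dt ,
\end{equation}
the same bound holds for $v$, and hence for $|F(ir\Omega)|$. Replacing $F$ by $(iH)^jF$, we find
\begin{equation}\label{HF}
|(H^jF)(iy)|\leqslant C(1-|y|)^{-\Delta}\|\Op_F\|_{j+1},\qquad j\geqslant0 .
\end{equation}
The power of $1-|y|$ does not grow with $j$.

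The spherical average of $(H^jF)(i\sqrt s\,\Omega)$ is $(\Delta+2s\partial_s)^jf$. Hence \eqref{HF} gives $|f|\leqslant C\|\Op_F\|_1$ on $[0,1/2]$ and
\begin{equation}
|\partial_s^jf|\leqslant C(1-s)^{-\Delta}\|\Op_F\|_{d+1},\qquad \tfrac14\leqslant s<1,\quad 0\leqslant j\leqslant d .
\end{equation}
The factor $(1-s)^{-\Delta}$ is cancelled by the weight in the second integral of \eqref{parts}. We arrive at
\begin{equation}\label{est}
|\phi(X)|\leqslant|\Lambda(F)|\leqslant C\|\Op_F\|_{d+1}.
\end{equation}

The restrictions of $(\Op_F,\partial_\tau\Op_F,\dots,\partial_\tau^{d+1}\Op_F)$ to $\W_I$ form a subspace of the continuous functions from $\W_I$ to $\R^{d+2}$. By \eqref{est}, $\phi(X)$ is a well-defined bounded linear functional on this subspace. The Hahn-Banach and Riesz theorems represent it by $d+2$ measures. Together with section~\ref{sec:web} this proves the main result.

\begin{theorem}\label{upper}
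Let $d\geqslant2$, $\Delta>d/2-1$, and let $I$ be any closed interval of length $\pi$. There are finite real measures $\mu_0,\dots,\mu_{d+1}$ on $\W_I$ such that \eqref{main} holds for every smooth solution. The set $\W_I$ does not depend on $\Delta$. It has Hausdorff and Minkowski dimension $d-1$ and satisfies \eqref{vol}. Its part off the cuts has Hausdorff dimension one.
\end{theorem}

\subsection{Spacelike and time-like boundary}

\paragraph{Case I: $I=[-\pi/2,\pi/2]$.}
The support lies in the closure of the HKLL domain. For large weights no derivatives are needed. Let $q=\lceil d/2\rceil$ and $\Delta\geqslant2q$, and use $b(w)=w^q(1+w)^{\Delta-2q}$ in \eqref{max}. Now $b(e^{2i\tau})=(2\cos\tau)^{\Delta-2q}e^{i\Delta\tau}$ and $b(-r^2)$ is real. For $|y|\geqslant1/2$ we obtain
\begin{equation}
|\re F(iy)|\leqslant C(1-|y|^2)^{2q-\Delta}\|\Op_F\|_0 .
\end{equation}
For $|y|\leqslant1/2$ the same bound follows from \eqref{u}, since $\gamma=0$. As $2q\geqslant d$, formula \eqref{ball} gives $|\phi(X)|\leqslant C\|\Op_F\|_0$. The smearing function can then be taken to be a single finite measure on $\W_I$.

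\paragraph{Case II: $I=[\pi,2\pi]$.}
The support lies entirely in the time-like future of $X$. This is a time-like reconstruction formula in every dimension $d+1\geqslant3$, with no divergent factor.

\paragraph{Case III: $I=[0,\pi]$.}
The set $\W_I$ contains exactly one cut. For $d\geqslant3$ the rest of it has dimension $1<d-1$. Its $(d-1)$-dimensional Hausdorff measure is then exactly $|\Sp|$, which we show next to be the minimum.

\section{Lower bounds}\label{sec:low}

In this section $K$ is an arbitrary smearing function for $X$, and $m$ is its order as a distribution.

\subsection{Light-cone cuts}\label{sec:cut}

The first bound is a pointwise form of the null geodesic criterion of \cite{BFLRZ,LR}. Fix $\Omega_0\in\Sp$ and take $F(z)=\exp(-i\lambda\,\Omega_0\cdot z)$ with $\lambda>0$. Its Taylor series converges on the boundary with all derivatives, so \eqref{smear} may be applied term by term. The spherical average of $(\Omega_0\cdot\Omega)^{2k}$ is $(1/2)_k/(d/2)_k$. Hence
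\begin{equation}\label{bessel}
\langle K,e^{i\Delta\tau}F\rangle=\sum_{k\geqslant0}\frac{(\lambda^2/4)^k}{k!\,(\nu+1)_k}
=\Gamma(\nu+1)\left(\frac2\lambda\right)^\nu I_\nu(\lambda),
\end{equation}
which grows as $\lambda^{-\nu-1/2}e^\lambda$. On the boundary $|F|=\exp(\lambda\sin\tau\ \Omega_0\cdot\Omega)$. This equals $e^\lambda$ only at the points
\begin{equation}\label{ends}
\big(\pi/2+k\pi,\ (-1)^k\Omega_0\big),\qquad k\in\Z .
\end{equation}
If $\supp K$ contained none of them, the left side of \eqref{bessel} would be $O(\lambda^me^{(1-\eta)\lambda})$ for some $\eta>0$, a contradiction. So for every $\Omega_0$ the support contains one of the points \eqref{ends}. Isometric copies of its intersections with the cuts therefore cover the sphere, and its $(d-1)$-dimensional measure is at least $|\Sp|$.

\subsection{Duration}

Define a distribution $\sigma$ on the unit circle by
\begin{equation}
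\langle\sigma,\psi\rangle=\big\langle K,e^{i\Delta\tau}\psi(-e^{2i\tau})\big\rangle,
\end{equation}
and let $\sigma_k=\langle\sigma,w^k\rangle$ for $k\in\Z$. By \eqref{Lam}, $\sigma_k=c_k$ for $k\geqslant0$. Suppose that the times occurring in $\supp K$ do not cover $\R/\pi\Z$. Then $\sigma$ vanishes on an open arc.

Let $T=(w-1)w\partial_w+(\nu+1)w-d/2$, with transpose $T^t$. We have
\begin{equation}
\langle T^t\sigma,w^k\rangle=(k+\nu+1)\sigma_{k+1}-(k+d/2)\sigma_k=0,\qquad k\geqslant0 .
\end{equation}
Thus $T^t\sigma$ is the boundary value of a function holomorphic in the disc. It vanishes on an arc, and therefore identically. The equation $T^t\sigma=0$ is of first order and regular on the connected set $|w|=1$, $w\neq1$. As $\sigma$ vanishes on an arc, it is supported at $w=1$. Consequently $\sigma_k$ is a polynomial in $k$, for all $k\in\Z$.

For large $k$, $c_k$ is asymptotic to a non-zero multiple of $k^{d-1-\Delta}$. So $d-1-\Delta$ is the degree of this polynomial, and $\Delta$ is an integer at most $d-1$. Since $K$ is real, we also have, for $k\geqslant0$,
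\begin{equation}
\sigma_{-\Delta-k}=(-1)^{\Delta+k}\big\langle K,e^{-i(\Delta+2k)\tau}\big\rangle=(-1)^\Delta\sigma_k .
\end{equation}
Comparing leading coefficients gives $(-1)^{d-1-\Delta}=(-1)^\Delta$. Hence $d$ is odd.

Conversely, let $d$ be odd and $\Delta\leqslant d-1$ an integer. Then $c_k=Q(\Delta+2k)$, where
\begin{equation}
Q(\omega)=\frac{\Gamma(\nu+1)}{\Gamma(d/2)}\prod_{l=1}^{d-1-\Delta}\Big(\frac{\omega+\Delta-d}2+l\Big),
\qquad Q(-\omega)=(-1)^\Delta Q(\omega).
\end{equation}
Let $\overline\Op(\tau)$ be the spherical average of $\Op$. Checking on $e^{\pm i(\Delta+2k)\tau}$ gives
\begin{equation}
\phi(X)=i^{-\Delta}\,Q(-i\partial_\tau)\overline\Op\,\big|_{\tau=\pi/2},
\end{equation}
a formula of the kind found in \cite{AB1}. In these cases one cut suffices.

\subsection{Analytic submanifolds}

One may ask whether the fractal web could be replaced by a simpler set of zero volume. Let $\Delta$ not be an integer at most $d-1$, and suppose that $\supp K$ lies in a countable union of real-analytic submanifolds of dimension less than $d$. We derive a contradiction.

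Let $E$ be the image of $\supp K$ under $(\tau,\Omega)\mapsto e^{i\tau}\Omega$, a compact subset of the unit sphere of $\C^d$. It lies in countably many local complex hypersurfaces and is therefore pluripolar. We use Siciak's theorem: the extremal function
\begin{equation}
\sup\big\{|P(z)|^{1/\deg P}:\ P\text{ a non-constant polynomial},\ |P|\leqslant1\text{ on }E\big\}
\end{equation}
of a compact pluripolar set is unbounded on every ball. For both facts see \cite[\S\S4.7, 5.1, 5.2]{Kli}. Thus for every $\eta\in(0,1/4)$ there is a polynomial $P$ of some degree $N\geqslant1$ with
\begin{equation}
\max_{|z|\leqslant2}|P|=1,\qquad \max_E|P|\leqslant\delta:=\eta^N .
\end{equation}
Fix an integer $M>\max(m,d)$ and put
\begin{equation}
F(z)=\Big[(1+z\cdot z)\,P(z)\,\overline{P(-\bar z)}\Big]^M .
\end{equation}
The constants below do not depend on $\eta$ or $P$.

By Cauchy's estimates $|P|\leqslant5\delta$ within distance $2\delta$ of $E$. Within distance $\delta$ of $E$, the derivatives of $F$ of order $j\leqslant m$ are then at most $C\delta^{M-j}$. Insert a cutoff which equals $1$ near $\supp K$, is supported within distance $\delta$ of it, and has $j$-th derivatives $O(\delta^{-j})$. This yields
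\begin{equation}\label{small}
|\langle K,e^{i\Delta\tau}F\rangle|\leqslant C\delta^{M-m}\leqslant C\eta^N .
\end{equation}

On the other hand $F(iy)=(1-|y|^2)^M|P(iy)|^{2M}$. For this $F$, formula \eqref{ball} extends analytically to our value of $\Delta$, with a non-zero coefficient and a non-negative integrand. Chebyshev's bound on the growth of a polynomial off an interval, applied in each variable, gives $\max_{|y|\leqslant1/2}|P(iy)|\geqslant B^{-N}$, with $B\geqslant2$ depending only on $d$. Since $|\nabla P|\leqslant1$ on the unit ball, $|P(iy)|\geqslant B^{-N}/2$ on a ball of radius $B^{-N}/2$ inside $|y|\leqslant3/4$. Hence
\begin{equation}
|\Lambda(F)|\geqslant C^{-1}B^{-(2M+d)N}.
\end{equation}
For small enough $\eta$ this contradicts \eqref{smear} and \eqref{small}, whatever the value of $N\geqslant1$.

The three bounds are collected as follows.

\begin{theorem}\label{lower}
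Let $d\geqslant2$, $\Delta>d/2-1$, and let $K$ be any smearing function for $X$.
\begin{enumerate}
\item[(a)] The $(d-1)$-dimensional Hausdorff measure of $\supp K$ is at least $|\Sp|$.
\item[(b)] Unless $d$ is odd and $\Delta$ is an integer at most $d-1$, the times occurring in $\supp K$ cover $\R/\pi\Z$. The support then lasts at least $\pi$, and its part off the cuts has Hausdorff dimension at least one. In the excluded cases a single cut carries a smearing function.
\item[(c)] Unless $\Delta$ is an integer at most $d-1$, the support is not contained in a countable union of real-analytic submanifolds of dimension less than $d$.
\end{enumerate}
\end{theorem}

\subsection{Finite resolution}

Let $\mathcal V(\epsilon)$ be the infimum of the volumes of compact boundary sets which carry a smearing function for every point of the bulk ball $\tau^2+\rho^2\leqslant\epsilon^2$. For small $\epsilon$,
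\begin{equation}\label{res}
2|\Sp|\,\epsilon\ \leqslant\ \mathcal V(\epsilon)\ \leqslant\ C\epsilon\log^5(1/\epsilon).
\end{equation}

For the lower bound apply section~\ref{sec:cut} to the points $\rho=0$, $\tau=t$ with $|t|\leqslant\epsilon$. For each $(t,\Omega)$ the set must contain one of the points $(t+\pi/2+k\pi,(-1)^k\Omega)$. Its volume is thus at least $2\epsilon|\Sp|$.

For the upper bound, note that each point of the ball is the image of $X$ under an isometry within $C\epsilon$ of the identity. The isometry acts on $\Op$ by a conformal map with a smooth weight factor, and moves the points of $\W_I$ by at most $C\epsilon$. It takes \eqref{main} to a smearing function for the new point, supported within $C\epsilon$ of $\W_I$. Now use \eqref{vol}.

\section{Summary}

A free scalar at a point of anti-de Sitter space can be reconstructed from a real boundary set of codimension one, in every bulk dimension from three upwards and for every weight above the unitarity bound. No set of smaller dimension suffices. For $d\geqslant3$ the least possible $(d-1)$-dimensional measure, $|\Sp|$, is attained as well. This answers the question raised in \cite{H3} without complexifying the support. The light cone alone suffices exactly when $d$ is odd and $\Delta$ is an integer at most $d-1$. In all other cases a set of dimension one must be added to it, and dimension one is enough.

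The formulas of \cite{H2,BRS} integrate over open regions. The HKLL region has volume $\pi|\Sp|$ however small the bulk region around $X$ is, whereas by \eqref{res} the volume actually needed tends to zero with the size of that region. Those formulas do have the advantage of a kernel in closed form. Here the set $\W$ is explicit, but the measures on it are obtained by duality from the estimate \eqref{est}. We have not determined whether the logarithm in \eqref{res} can be removed.

The reduction relies on the constraint obeyed by the boundary field. In the flat chart of de Sitter space every boundary momentum occurs, so the kernels of \cite{Xiao,GK} are unique and no such reduction is possible. Our results concern free fields on the universal cover of anti-de Sitter space, and we make no claim for quotients such as the BTZ black hole.

\appendix
\section{Trigonometric polynomials}

The product \eqref{pj} is a periodic version of the classical construction of Ingham \cite{Ing}.

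\paragraph{(P1)} The function $\Phi_N$ is a trigonometric polynomial of period $\pi$ and degree $2(N-1)$. Since $N_{jl}-1<2^j/(j^2l^2)$,
\begin{equation}
D_j\leqslant\frac{\pi^2}3\,\frac{2^j}{j^2},\qquad \kappa\leqslant\frac{\pi^4}{18}<6 .
\end{equation}

\paragraph{(P2)} For real $t$ we have $|\sin Nt|\leqslant N|\sin t|$, strictly if $N\geqslant2$ and $\sin t\neq0$. At the cuts $\Phi_N=1$. Moreover
\begin{equation}
\Phi_N(\pi/2+it)=\left(\frac{\sinh Nt}{N\sinh t}\right)^2\geqslant1 .
\end{equation}
These properties pass to the product.

\paragraph{(P3)} With $\zeta=e^{i\tau}$, the polynomial $\zeta^{D_j}p_j$ has modulus at most $1$ on the unit circle, and hence in the disc. This is the first bound. The second is the Bernstein-Szeg\H{o} inequality \cite[\S5.1]{BE}: a real trigonometric polynomial $p$ of degree $D$ with $|p|\leqslant1$ satisfies $p'^2+D^2p^2\leqslant D^2$.

\paragraph{(P4)} For real $\tau$ we have $\Phi_N\leqslant(N\cos\tau)^{-2}$. The hypothesis gives $N_{jl}|\cos\tau|\geqslant2$ for $l\leqslant M$. Each of these $M$ factors of $p_j$ is at most $1/4$, and the others are at most $1$.

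\end{document}
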